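\documentclass{article}
\usepackage[in]{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{assump}[thm]{Assumption}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{nrem}[thm]{Notational Remark}
\numberwithin{equation}{section}
\numberwithin{thm}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\caD}{\mathcal{D}}
\newcommand{\caE}{\mathcal{E}}
\newcommand{\caN}{\mathcal{N}}
\newcommand{\caO}{\mathcal{O}}
\newcommand{\caR}{\mathcal{R}}
\newcommand{\caX}{\mathcal{X}}
\newcommand{\fra}{\mathfrak{a}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\wt}{\widetilde}
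\newcommand{\wh}{\widehat}
\newcommand{\norm}[1]{\Vert#1\Vert}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{Edge universality for tensor GUE Hamiltonians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the largest eigenvalues of a Hamiltonian on $k$ sites of dimension $d$ whose terms are independent GUE matrices acting on prescribed sets of sites. Suppose that every term acts on more than one third of the sites and that any two terms share more than one sixth of them. We prove that, as $d\to\infty$, the largest eigenvalues converge to the Airy point process after an explicit random shift. This includes models with far fewer random parameters than eigenvalues. The largest eigenvalue has Tracy--Widom fluctuations if every term acts on more than two thirds of the sites, and Gaussian fluctuations if some term acts on fewer. At the threshold the limit is an independent sum of the two. The proof writes the Hamiltonian as a GUE with a complex random source, which is legitimate for polynomial observables, and needs no local law.
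\end{abstract}

{\footnotesize\textit{AMS Subject Classification (2020)}: 60B20, 15B52}

\section{Introduction}

The subject of this paper is the random Hamiltonian
\begin{equation}\label{eq:model}
H=\sum_{e\in\caE}\sqrt{p_e}\,X_e\qquad\text{on }(\C^d)^{\otimes k},
\end{equation}
where $\caE$ is a fixed family of subsets of the $k$ sites, $(p_e)$ is a probability vector, and the $X_e$ are independent. The matrix $X_e$ is a GUE on the sites in $e$ and the identity on the remaining sites. We prove that the gaps between the largest eigenvalues of $H$ are of order $N^{-2/3}$, where $N=d^k$, and have the same limit as for the GUE when $d\to\infty$. We also determine the limit law of the largest eigenvalue. Since $H$ and $-H$ have the same law, these results describe the ground state energy and the spectral gap.

We make two assumptions on $\caE$: (i) each set contains more than $k/3$ sites, and (ii) any two sets have more than $k/6$ sites in common. Because the sets overlap, the density of states converges to the semicircle law. The first assumption makes the fluctuations of its moments smaller than $N^{-1/3}$, and the second does the same for their bias. Both may still be much larger than the eigenvalue spacing $N^{-2/3}$ at the edge.

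Matrices of the form \eqref{eq:model}, known as \emph{tensor GUE models}, are basic models of quantum systems with generic few-body interactions \cite{ML}. Their limiting spectral distribution \cite{CC,ML} and their limiting norm \cite{CGV,CY} are known. One expects the low-lying levels of such a system to follow random matrix statistics. To our knowledge, no limit theorem for the fluctuations of the extreme eigenvalues was available when all terms act on proper subsets of the sites. The smallest such model is the chain of three sites, $H=(X_{\{1,2\}}+X_{\{2,3\}})/\sqrt2$. For it we obtain
\begin{equation}\label{eq:chain}
d^{2}(\lambda_1-2)\Longrightarrow \mathrm{TW}_2+\caN(4,4),
\end{equation}
where $\mathrm{TW}_2$ has the GUE Tracy--Widom law \cite{TW} and the summands are independent. For a central site coupled to four others, the spectral gap is of order $d^{-10/3}$ and is governed by the Airy process, although the $d^5$ eigenvalues depend on only $4d^4$ real Gaussian variables.

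Edge universality is usually proved by comparing a matrix with one that has a GUE component, while following the displacement of the edge \cite{LY,LS}. In general \eqref{eq:model} has no such component, since it lies in a small linear subspace of the Hermitian matrices. We create one algebraically. If $W$ and $W'$ are independent $N\times N$ GUE matrices, then every polynomial $O$ in the matrix entries satisfies
\begin{equation}\label{eq:divisible}
\E\,O(H)=\E\,O(W+A),\qquad A:=H+\ii W'.
\end{equation}
When $O$ is a function of the eigenvalues, its average over $W$ is a polynomial in the normalized traces $\tr A^L$, which we call its \emph{symbol}. The value of the symbol at zero is the GUE expectation. The proof has three parts:
\begin{itemize}
\item[(i)] the traces $\tr A^L$ have the joint moments of quantities that are smaller than $N^{-1/3}$ and decay exponentially in $L$;
\item[(ii)] symbols of edge observables are almost constant on that scale, provided that the observables are centered at $2+\sum_L\tr A^L$;
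\item[(iii)] this centering, which is not a function of $H$, may be replaced by one that is.
\end{itemize}
Only the first part uses the tensor structure. In the second we need no asymptotic analysis: an upper bound on a complex polydisc is enough, by Cauchy's inequality. The third part is what allows the shift of the edge to exceed the eigenvalue spacing by a power of $N$. Without it, high moments of $H$ are dominated by atypical values of the shift.

\subsection{Related works}
The global spectrum of \eqref{eq:model} was studied by Morampudi and Laumann \cite{ML} and by Charlesworth and Collins \cite{CC}. Collins and Yuan \cite{CY} proved strong convergence when each term acts on more than half of the sites. Chen, Garza-Vargas and van Handel \cite{CGV} proved it for every family $\caE$. In our setting this gives $\lambda_1\to2$, and it is the closest earlier result.

Edge universality is known for Wigner matrices \cite{Sosh}, for their deformations \cite{LS}, and for correlated matrices with nondegenerate covariance \cite{AEKS}. The last class does not contain \eqref{eq:model}. Bourgade and Huang \cite{BH} recently reduced edge universality to approximate loop equations, which in applications are verified by means of a local law. A random shift of the edge, and the resulting passage from Tracy--Widom to Gaussian fluctuations, were found for sparse matrices by Huang, Landon and Yau \cite{HLY}; see also \cite{HY}. The idea of centering at a random polynomial in the entries comes from these works. The use of Chebyshev polynomials of degree about $N^{1/3}$ at the edge is due to Feldheim and Sodin \cite{FS}. The reduction of a map to one without vertices of degree one or two is a standard tool; see \cite{CMS,FS,Ok}.

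\subsection{Organization}
Section 2 contains the main result, and Section 3 introduces diagrams, symbols and test polynomials. In Section 4 we formulate (i)--(iii), together with a central limit theorem for the shift, as four propositions, and deduce the theorem from them. They are proved in Sections 5--8.

\begin{nrem}
We write $[k]=\{1,\dots,k\}$, and $\Tr$ and $\tr$ for the trace and the normalized trace. An $n\times n$ GUE has density proportional to $\exp(-n\Tr X^2/2)$. All limits are taken as $d\to\infty$, and all estimates are for $d$ large enough. Constants $c,C>0$ may change from line to line. They may depend on $k$, $\caE$, $(p_e)$ and on any parameter that is declared fixed. Convergence in law is denoted by $\Rightarrow$.
\end{nrem}

\section{Definitions and main result}

\begin{defn}
Fix $k\geq1$, a family $\caE$ of subsets of $[k]$ whose union is $[k]$, and numbers $p_e>0$ with $\sum_{e\in\caE}p_e=1$. Let $X_e$, $e\in\caE$, be independent GUE matrices on $(\C^d)^{\otimes e}$, extended by the identity to $(\C^d)^{\otimes k}$. Define $H$ by \eqref{eq:model}, put $N=d^k$, and let $\lambda_1\geq\dots\geq\lambda_N$ be the eigenvalues of $H$. Set
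\[
q:=\min_{e\in\caE}|e|,\qquad q':=\min_{e,e'\in\caE}|e\cap e'|.
\]
\end{defn}

\begin{assump}\label{assump}
We have $q>k/3$ and $q'>k/6$.
\end{assump}

\begin{defn}\label{def:shift}
Define $\gamma$, $\epsilon\in(0,1/12]$, $\rho\in(0,1)$ and the integer $L_0$ by
\[
\gamma=\min\Big(\frac qk,\frac{2q'}k,\frac23\Big)=\frac13+4\epsilon,\qquad
\rho^8=\max\Big(\frac12,\,1-\min_ep_e\Big),\qquad
L_0=\Big\lceil\frac{(1/3-\epsilon)\log N}{\log(1/\rho)}\Big\rceil.
\]
Let $W'$ be an $N\times N$ GUE independent of $H$. The \emph{shift of the edge} is the real random variable
\[
\caX:=\sum_{L=1}^{L_0}\E\big[\tr(H+\ii W')^L\,\big|\,H\big].
\]
When $q<k$ we also put
\[
\sigma^2:=\sum_{|e|=q}\frac{p_e}{(1-p_e)^2},\qquad
\mu:=\sum_{\substack{|e|=|e'|=q\\ e\cup e'=[k]}}\frac{p_e\,p_{e'}}{(1-p_e)^2(1-p_{e'})},
\]
where the sums are over elements and ordered pairs of elements of $\caE$.
\end{defn}

Let $\fra_1>\fra_2>\cdots$ be the Airy point process, that is, the limit of the GUE at the upper edge. Thus $\fra_1$ has the law $\mathrm{TW}_2$.

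\begin{thm}\label{thm:main}
Under Assumption \ref{assump}, for every fixed $n$,
\begin{equation}\label{eq:main}
\big(N^{2/3}(\lambda_i-2-\caX)\big)_{i\leq n}\Rightarrow(\fra_i)_{i\leq n}.
\end{equation}
In particular $N^{2/3}(\lambda_1-\lambda_2)\Rightarrow\fra_1-\fra_2$. Moreover, the following hold.
\begin{itemize}
\item[(i)] If $q>2k/3$, then $(N^{2/3}(\lambda_i-2))_{i\leq n}\Rightarrow(\fra_i)_{i\leq n}$.
\item[(ii)] If $q=2k/3$, then $(N^{2/3}(\lambda_i-2))_{i\leq n}\Rightarrow(\fra_i+Z)_{i\leq n}$, where $Z\sim\caN(\mu,\sigma^2)$ is independent of $(\fra_i)$.
\item[(iii)] If $q<2k/3$, then $d^{q}(\lambda_1-2-\E\caX)\Rightarrow\caN(0,\sigma^2)$.
\end{itemize}
\end{thm}

\begin{rem}
Take the star $\caE=\{\{1,s\}:2\leq s\leq k\}$ with equal weights. It satisfies Assumption \ref{assump} for $k\leq5$. For $k=3$ we have $\mu=\sigma^2=4$, which gives \eqref{eq:chain}. For $k=4,5$ the largest eigenvalue has Gaussian fluctuations of order $d^{-2}$ with $\sigma=(k-1)/(k-2)$, whereas the gap is of order $d^{-2k/3}$. For any $k$, the assumption holds whenever all sets have more than $7k/12$ elements.
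\end{rem}

\begin{rem}
We do not claim that Assumption \ref{assump} is necessary. The bound $q>k/3$ is a natural limit for the method. Resolving the edge takes polynomials of degree $N^{1/3}$, and beyond degree $d^q$ their expectations are dominated by the rare event that some $X_e$ has a large outlier. Families with two disjoint sets, such as longer chains, are not covered.
\end{rem}

\section{Preliminaries}

\subsection{Diagrams}
A \emph{diagram} consists of $f$ labelled oriented polygons, each with a marked side, and a perfect matching of their sides. The matched pairs are called \emph{chords}. Gluing matched sides produces a graph with $V$ vertices and $E$ edges on an oriented surface. If the diagram is connected and has genus $g$, then $V-E+f=2-2g$, and $E-V+1$ is its \emph{cycle rank}. The genus of a general diagram is the sum over its components.

A \emph{leaf} is a chord joining two adjacent sides; it corresponds to a vertex of degree one. Two chords that meet at a vertex of degree two are \emph{parallel}. Merging all parallel chords of a leafless diagram gives a \emph{reduced} diagram. Each component of a reduced diagram either is a single chord between two one-sided polygons, or has all degrees at least three. Hence by Euler's formula
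\begin{equation}\label{eq:euler}
f/2\leq E\leq 3f+6g\qquad\text{for reduced diagrams.}
\end{equation}
A leafless diagram whose polygons have $L_1,\dots,L_f$ sides is recovered from its reduced diagram and the multiplicities of the chords in at most $\prod_iL_i$ ways.

In a \emph{colored} diagram each chord carries a color $T\subset[k]$, which is a nonempty union of sets in $\caE$. Every color has at least $q$ elements, and any two colors share at least $q'$ elements. For a site $s$, erase the chords whose color does not contain $s$, together with their sides. Let $b_s$ and $g_s$ be the number of components and the genus of what remains, counting an empty polygon as a sphere. Define
\begin{equation}\label{eq:weight}
w:=\prod_{s=1}^kd^{-2(f-b_s+g_s)}.
\end{equation}
Let $X_T$ be independent GUE matrices on the sets $T$. Their covariances factorize over the sites. Therefore, by Wick's formula, the expectation of a product of $f$ normalized traces of words in the $X_T$ is the sum of $w$ over all matchings of equal letters.

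Removing a leaf does not change $w$. Neither does merging two parallel chords with colors $T$ and $T'$ into one chord with color $T\cup T'$. Indeed, both operations preserve every $b_s$ and $g_s$.

\begin{lem}\label{lem:count}
If $E\leq d^q$, the sum of $w$ over all colored diagrams with $E$ chords is at most $C^E$; this holds for every integer $d\geq1$. The number of connected diagrams with $f$ polygons, $E$ chords and cycle rank $r$ is at most $C^EE^{r+f-1}$.
\end{lem}
\begin{proof}
There are at most $C^E$ ways to choose the polygons and the colors of their sides. For each choice, Wick's formula and H\"older's inequality bound the sum over matchings by $\max_T\E\norm{X_T}^{2E}$. By Gaussian concentration this is at most $C^E$, since $X_T$ has dimension at least $E$. For the second claim apply the first with one site and $d=E$, so that $w=E^{1-r-f}$.
\end{proof}

\begin{lem}\label{lem:weight}
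For a reduced colored diagram the following hold.
\begin{itemize}
\item[(i)] If it is connected, then $w\leq d^{-2q(f-1)}$. If $f=1$, then $w\leq d^{-2q'}$.
\item[(ii)] We have $w\leq N^{-\gamma f}$ and $w\leq d^{-cE}$.
\end{itemize}
\end{lem}
\begin{proof}
In a connected diagram choose $f-1$ chords that connect the polygons in a tree. Then $f-b_s$ is at least the number of these chords whose color contains $s$. Summing over $s$ gives the first bound. A leafless diagram with one polygon has two crossing chords, and $g_s\geq1$ for each $s$ that belongs to both of their colors. This proves (i). As $w$ is multiplicative over components, $w\leq N^{-\gamma f}$ follows.

For the last bound, glue the polygons of each component along such a tree. This leaves one polygon per component and does not change the genus. For chords in a polygon, the rank over $\mathbb F_2$ of the crossing matrix equals twice the genus \cite{Moran}. Sort the remaining chords by color, so that the crossing matrix splits into at most $4^k$ blocks. One block has rank at least $2g/4^k$. Let $s$ belong to the two colors of that block. The chords whose color contains $s$, together with the tree chords, then form a diagram of genus at least $g/4^k$. Erasing a chord lowers the genus by at most one, so $g_s\geq g/4^k-f$. By \eqref{eq:euler} we get $E\leq C(f+g_s)$. Since $w\leq d^{-2g_s}$ and $w\leq N^{-\gamma f}$, the claim follows.
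\end{proof}

\subsection{Symbols}
Let $O$ be a polynomial in the traces of the powers of an $N\times N$ matrix, and let $W$ be a GUE. Wick's formula gives a polynomial $\wh O$ in variables $x=(x_1,x_2,\dots)$, the \emph{symbol} of $O$, such that
\[
\E\,O(W+A)=\wh O(\tr A,\tr A^2,\dots)=:\wh O[A]\qquad\text{for every deterministic }A\in\C^{N\times N}.
\]
We give $x_L$ degree $L$ and put $x_0=1$. All degrees below are less than $N$, so this identity determines $\wh O$. The entries of $W+\ii W'$ are centered Gaussian variables, and the product of any two of them has mean zero. This proves \eqref{eq:divisible}, which now reads
\begin{equation}\label{eq:symbol}
\E\,O(H)=\E\,\wh O[H+\ii W'].
\end{equation}
For the same reason, the symbol of $\caX$ is
\[
\xi:=x_1+\dots+x_{L_0}.
\]

Observables will also depend polynomially on a scalar $y$, to which we give degree $L_0$. We put $\wt y=y-\xi$ and
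\[
\eta:=N^{-2/3},\qquad R_*:=N^{-1/3-2\epsilon},\qquad D:=N^{1/3}(\log N)^2.
\]
Given a polynomial $\Theta$, expand it in the variables $x_L$ and $\wt y$, replace each coefficient by its absolute value, and substitute
\[
x_L=R\rho^LL^{-2},\qquad \wt y=\eta.
\]
We denote the result by $\norm{\Theta}_R$. This norm is submultiplicative. We call $R$ \emph{admissible} if $\eta\leq R\leq N^{-2\epsilon}$. Note that $R_*$ is admissible and that $\rho^{-L_0}$ is of order $N^{1/3-\epsilon}$.

\subsection{Test polynomials}
Let $b=5|\caE|$ and $\ell=\lceil N^{1/3}(\log N)^{3/5}\rceil$. For fixed $\tau>0$ put $t=\tau N^{2/3}$, and define a probability distribution $(\pi_n)_{n\in\mathbb Z}$ by
\begin{equation}\label{eq:walk}
\sum_n\pi_n\e^{nv}=\exp\big(\tfrac12bt(\cosh v-1)\big).
\end{equation}
It is the law of a continuous-time simple random walk. With the Chebyshev polynomials $\mathsf T_n(\cosh v)=\cosh nv$, set
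\[
Q_\tau(z):=\Big(\sum_{|n|\leq\ell}\pi_n\,\mathsf T_{|n|}\big(1+(z-2)/b\big)\Big)^2.
\]
Without the truncation this would equal $\e^{t(z-2)}$. Let $\caO_v=\{2+b(\cosh\theta-1):|\re\theta|\leq v\}$, a filled ellipse around $[2-2b,2]$.

\begin{lem}\label{lem:Q}
The polynomial $Q=Q_\tau$ has the following properties.
\begin{itemize}
\item[(i)] It is nonnegative on $\R$. On $[2,\infty)$ it is increasing and at most $\e^{t(z-2)}$.
\item[(ii)] On $\caO_v$ we have $|Q|+|Q'|\leq N\e^{2\ell v}$.
\item[(iii)] If $v\leq\ell/(8bt)$, then $Q(z)-\e^{t(z-2)}$ and its derivative are bounded by $N^{-2}$ on $\caO_v$.
\end{itemize}
\end{lem}
\begin{proof}
The first claim holds since $\mathsf T_n$ is positive and nondecreasing on $[1,\infty)$. The second follows from $|\mathsf T_n(\cosh\theta)|\leq\e^{nv}$ and $|\mathsf T_n'(\cosh\theta)|\leq n^2\e^{nv}$ for $|\re\theta|\leq v$. For the third put $\Lambda=\ell^2/(bt)\geq c(\log N)^{6/5}$. Evaluating \eqref{eq:walk} at $\ell/(2bt)$ gives
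$\sum_{|n|>\ell}\pi_nn^2\e^{|n|v}\leq N\e^{-\Lambda/8}$, while $\sum_n\pi_n(1+n^2)\e^{|n|v}\leq N\e^{\Lambda/16}$. The claim follows on squaring.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

We begin with the four inputs. The first says that the complex source is small when tested against polynomials.

\begin{prop}\label{prop:source}
Fix $\delta\in(0,1)$ and let $A=H+\ii W'$. Uniformly in $f\geq1$ and $L_1,\dots,L_f\geq1$ with $\sum_iL_i\leq D$,
\[
\Big|\E\prod_{i=1}^f\tr A^{L_i}\Big|\leq f!\,N^{-(\gamma-\delta)f}\prod_{i=1}^f\rho^{L_i}L_i^{-2}.
\]
\end{prop}

The second is a statement about the GUE with a source. It does not involve $H$.

\begin{prop}\label{prop:symbol}
Fix $\tau_1,\dots,\tau_m>0$. Let $\Psi(x,y)$ be the symbol, in the matrix variable $M$, of
\[
O(M,y):=\prod_{j=1}^m\Tr Q_{\tau_j}(M-y).
\]
Then $\norm{\Psi}_R\leq N^{o(1)}\e^{R/R_*}$, uniformly in admissible $R$.
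\end{prop}

The third describes multiplication by $\caX$ in terms of symbols.

\begin{prop}\label{prop:product}
There is a differential operator $\caD$ in the variables $x$ such that $\wh{\caX O}=(\xi+\caD)\wh O$. Let it act on polynomials in $(x,y)$ with $y$ held fixed. It raises the degree by at most $L_0$. For admissible $R$ and $\deg\Theta\leq D$,
\[
\norm{\caD\Theta}_R\leq N^{-\epsilon/2}\eta\,\norm{\Theta}_R.
\]
\end{prop}

The last one gives the law of the shift.

\begin{prop}\label{prop:clt}
We have $\E\caX=O(d^{-2q'+o(1)})$ and $\operatorname{Var}\caX=O(d^{-2q+o(1)})$. If $q<k$, then all moments of $d^q(\caX-\E\caX)$ converge to those of $\caN(0,\sigma^2)$. If $q=2k/3$, then $d^q\,\E\caX\to\mu$.
\end{prop}

The first three propositions yield a comparison with the GUE.

\begin{lem}\label{lem:compare}
Let $O$ be as in Proposition \ref{prop:symbol}. There are numbers $\Phi_0=\E\,O(W,0)+o(1)$ such that, for every fixed $j\geq0$,
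\[
\E\big[O(H,\caX)(N^\gamma\caX)^j\big]=\Phi_0\,\E(N^\gamma\caX)^j+o(1).
\]
\end{lem}
\begin{proof}
All polynomials in this proof have degree $O(\ell L_0)=o(D)$. For $\Theta=\sum_iy^i\Theta_i(x)$ put
\[
\caR\Theta:=\sum_i(\xi+\caD)^i\Theta_i.
\]
By Proposition \ref{prop:product}, the symbol of $O(H,\caX)$ is $\Phi:=\caR\Psi$. The definition gives $\caR(y\Theta)=\caR((\xi+\caD)\Theta)$, that is,
\[
\caR(\wt y\,\Theta)=\caR(\caD\Theta).
\]
Passing from $\wt y\,\Theta$ to $\caD\Theta$ lowers the degree in $\wt y$ and multiplies the norm by at most $N^{-\epsilon/2}$. Induction on the degree in $\wt y$ therefore gives
\[
\norm{\caR\Theta}_R\leq\norm{\Theta}_R,\qquad
\big\Vert\caR\Theta-\Theta|_{\wt y=0}\big\Vert_R\leq N^{-\epsilon/2}\norm{\Theta}_R.
\]
Let $\Phi_0=\Phi(0)$. Since $\Psi(0,0)=\E\,O(W,0)$, the second bound and Proposition \ref{prop:symbol} at $R=R_*$ show that $\Phi_0=\E\,O(W,0)+o(1)$.

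The polynomial $\Phi-\Phi_0$ has no constant term, so $\norm{\Phi-\Phi_0}_R\leq(R/R_*)\norm{\Phi}_{R_*}$ for $R\leq R_*$. Also $\xi+\caD$ multiplies the norm by at most $3R$. Hence the symbol $\Theta=(\xi+\caD)^j(\Phi-\Phi_0)$ of $(O(H,\caX)-\Phi_0)\caX^j$ satisfies
\begin{equation}\label{eq:Theta}
\norm{\Theta}_R\leq N^{o(1)}R^j\,\frac R{R_*}\,\e^{R/R_*}\qquad\text{for all admissible }R.
\end{equation}
Let $\delta=\epsilon/(2j+2)$ and $R_0=N^{-\gamma+2\delta}$. Then $R_0/R_*=N^{-2\epsilon+2\delta}\leq1$, and $fR_0$ is admissible for $1\leq f\leq D$. We apply Proposition \ref{prop:source} to the monomials of $\Theta$ with $f$ factors, using $f!\leq f^f$, and then \eqref{eq:Theta}. This gives
\[
\big|\E\,\Theta[H+\ii W']\big|\leq\norm{\Theta}_{R_0}+\sum_{1\leq f\leq D}N^{-\delta f}\norm{\Theta}_{fR_0}
\leq N^{o(1)}R_0^{j+1}/R_*=N^{-\gamma j-\epsilon+o(1)}.
\]
The lemma follows from \eqref{eq:symbol}.
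\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We use the following classical consequence of the edge asymptotics of the Hermite kernel; see \cite{Ok}. For all $\tau_1,\dots,\tau_m>0$,
\begin{equation}\label{eq:GUE}
\E\prod_{j=1}^m\Tr\e^{\tau_jN^{2/3}(W-2)}\longrightarrow \mathcal A(\tau):=\E\prod_{j=1}^m\sum_i\e^{\tau_j\fra_i}<\infty.
\end{equation}
Let $I=[2-2b,\,2+\eta\log N]$. For large $N$ this interval lies in the ellipse of Lemma \ref{lem:Q} (iii), and it contains the spectrum of $W$ with probability tending to one. Moreover,
\[
0\leq\Tr Q_\tau(W)\leq\Tr\e^{t(W-2)}+1+N(C\norm{W})^{2\ell}\mathbf 1_{\norm{W}>3},
\]
and the right side is bounded in every $L^p$. Thus $\E\,O(W,0)\to\mathcal A(\tau)$. By Lemma \ref{lem:compare}, also $\E\,O(H,\caX)\to\mathcal A(\tau)$. In particular $O(H,\caX)$ is bounded in every $L^p$, since its powers are observables of the same form.

Let $\Omega$ be the event that the spectrum of $H-\caX$ lies in $I$. With probability tending to one, $\norm{H}\leq3|\caE|$ and $|\caX|\leq1$, so no eigenvalue lies to the left of $I$. By Lemma \ref{lem:Q} and Markov's inequality,
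\[
\P(\lambda_1-\caX>2+\eta\log N)\leq\frac{\E\Tr Q_1(H-\caX)}{Q_1(2+\eta\log N)}=O(1/N).
\]
Hence $\P(\Omega)\to1$. Put $a_i=N^{2/3}(\lambda_i-2-\caX)$. Lemma \ref{lem:Q} (iii) and the $L^p$ bounds now give
\begin{equation}\label{eq:laplace}
\E\Big[\mathbf 1_\Omega\prod_{j=1}^m\sum_i\e^{\tau_ja_i}\Big]\longrightarrow\mathcal A(\tau).
\end{equation}

The left side is the Laplace transform of the $m$-th moment measure of $\mathbf 1_\Omega\sum_i\delta_{a_i}$. By the continuity theorem, these measures, multiplied by the exponential of the sum of the coordinates, converge weakly. Consequently their masses on products of half-lines $(u_j,\infty)$ converge. These masses are the joint moments of the numbers of points in the half-lines. For the Airy process each such number is a sum of independent Bernoulli variables with finite mean, so their joint law is determined by its moments. This proves \eqref{eq:main}.

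If $q>2k/3$, then $2q'\geq2(2q-k)>2k/3$, so $N^{2/3}\caX\to0$ in probability by Proposition \ref{prop:clt}. This gives (i). If $q<2k/3$, then $d^q(\lambda_1-2-\caX)\to0$ in probability, and (iii) follows from the same proposition.

If $q=2k/3$, then $\gamma=2/3$, and the moments of $N^{2/3}\caX$ converge to those of $Z$. By Lemma \ref{lem:compare} we may insert $P(N^{2/3}\caX)$ on the left of \eqref{eq:laplace} and $\E P(Z)$ on the right, for any nonnegative polynomial $P$. Such polynomials span all polynomials. The preceding argument therefore shows that $((a_i)_{i\leq n},N^{2/3}\caX)$ converges to the independent pair $((\fra_i)_{i\leq n},Z)$, which proves (ii).
\end{proof}

\section{Proof of Proposition \ref{prop:source}}\label{sec:source}

Since $A=\sum_e\sqrt{p_e}X_e+\ii W'$, Wick's formula expresses $\E\prod_i\tr A^{L_i}$ as a sum over diagrams of the integral of $w$, where the color of each chord is integrated against the signed measure
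\[
\nu:=\mathsf p-\delta_{[k]},\qquad \mathsf p:=\sum_ep_e\delta_e.
\]
This measure has total mass zero, and $w$ does not depend on the color of a leaf. So only leafless diagrams contribute.

When $n$ parallel chords are merged, the resulting color has the distribution $\nu^{*n}$, where $*$ denotes convolution with respect to union. As $[k]$ is absorbing, $\nu^{*n}=\mathsf p^{*n}-\delta_{[k]}$. A set drawn from $\mathsf p$ misses a given site with probability at most $\rho^8$. Hence $\nu^{*n}$ has total variation at most $2k\rho^{8n}$. The multiplicities of the chords of the reduced diagram add up to $\frac12\sum_iL_i$. We use one half of the decay $\rho^{8n}$ to sum over the multiplicities and keep the other half. Together with $L\rho^{2L}\leq C\rho^LL^{-2}$ and $f\leq 2E$, this gives
\begin{equation}\label{eq:reduce}
\Big|\E\prod_i\tr A^{L_i}\Big|\leq\prod_i\rho^{L_i}L_i^{-2}\sum_{1\leq E\leq D}C^E\,S(f,E),
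\end{equation}
where $S(f,E)$ is the sum of $w$ over reduced colored diagrams with $f$ polygons and $E$ chords.

There are too many such diagrams to bound $S(f,E)$ by their number times the largest weight. We compare instead with a smaller local dimension. Define $\alpha\geq0$ by $d^{\alpha q}=E$. Since $E\leq D$ and $d^q\geq N^\gamma$, we have $\alpha\leq1-\epsilon$ and $N^{\alpha\gamma}\leq E$. Let $w'$ be the weight \eqref{eq:weight} with $d$ replaced by $\lceil d^\alpha\rceil$. The total exponent in \eqref{eq:weight} is at most $CE$ in absolute value, so $w^\alpha\leq C^Ew'$. By Lemma \ref{lem:count} the sum of the weights $w'$ is at most $C^E$. Interpolating between the two bounds of Lemma \ref{lem:weight} (ii), we obtain
\[
S(f,E)\leq C^E\max w^{1-\alpha}
\leq C^E\big(EN^{-\gamma}\big)^{(1-\delta)f}d^{-c\epsilon\delta E}
\leq C^EE^fN^{-(\gamma-\delta)f}d^{-c\epsilon\delta E}.
\]
Finally $E^f\leq f!\,\e^E$, and $\sum_{E\geq1}(Cd^{-c\epsilon\delta})^E\leq1$ for large $d$. Inserting these bounds in \eqref{eq:reduce} completes the proof.\qed

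\section{Proof of Proposition \ref{prop:symbol}}

It is enough to prove that
\begin{equation}\label{eq:polydisc}
|\Psi|\leq N^{o(1)}\e^{R/R_*}\qquad\text{whenever }|x_L|\leq2R\rho^L\text{ for all }L\geq1\text{ and }|\wt y|\leq2\eta.
\end{equation}
Indeed, by Cauchy's inequality $\norm{\Psi}_R$ is at most $2\prod_L(1-\frac1{2L^2})^{-1}$ times the supremum of $|\Psi|$ on this complex polydisc. Fix a point $(x,y)$ of the polydisc and write $h_j(z)=Q_{\tau_j}(z-y)$.

\subsection{Summation of trees}
Expand the powers of $W+A$ and pair the letters $W$. The letters $A$ lie in the corners of the resulting diagram. Each chord contributes $N^{-1}$, and a vertex whose corners contain $L$ letters $A$ contributes $Nx_L$. Thus $\Psi$ is a sum, over partitions of the $m$ traces, of products of connected contributions. As $m$ is fixed, it suffices to bound the connected contribution of $f\leq m$ traces by $N^{o(1)}\exp(C\ell RN^\epsilon)$.

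We use the usual decomposition of a map into a core and trees \cite{CMS}. Define a linear functional on power series in an indeterminate $a$ by $\langle a^L\rangle=x_L$, and put
\[
G_n(\omega_1,\dots,\omega_n):=\Big\langle\prod_{i=1}^n\frac1{\omega_i-a}\Big\rangle,\qquad z(\omega):=\omega+G_1(\omega).
\]
These series converge for $|\omega_i|\geq1$, and
\begin{equation}\label{eq:G}
|G_n|\leq\big(1+2R(1-\rho)^{-n}\big)\prod_i|\omega_i|^{-1}.
\end{equation}

First take the $j$-th trace to be $-\Tr\log(1-M/z_j)$, as a formal series in $1/z_j$. This amounts to forgetting the marked sides and dividing by the number of automorphisms. A corner of the $j$-th polygon then carries $(z_j-a)^{-1}$. Allowing arbitrary trees to grow from the corner changes this to $(\omega_j-a)^{-1}$, where $\omega_j=z_j-G_1(\omega_j)$. Thus $z_j=z(\omega_j)$, which is Pastur's equation \cite{Pastur}. After the trees are removed, a vertex $v$ of degree $n$ contributes $NG_n(\omega_v)$, where $\omega_v$ lists the variables of the polygons to which its corners belong. Summing over the vertices of degree two on a chord between polygons $i$ and $j$ gives the geometric series $(1-G_2(\omega_i,\omega_j))^{-1}$.

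We return to the polynomials $h_j$ by Cauchy's formula. According to the cycle rank $r$, the connected contribution consists of the following terms, integrated over large circles in the variables $\omega_j$.
\begin{itemize}
\item If $r=0$, then $f=1$ and the diagram is a tree. These diagrams give
\begin{equation}\label{eq:tree}
N\oint h_1(z_1)\big(G_1(\omega_1)-1\big)\frac{\dd z_1}{2\pi\ii}.
\end{equation}
Subtracting $1$ here has no effect, since $\oint h_1\,\dd z_1=0$.
\item If $r=1$, then $f=2$ and the core is a cycle. These diagrams give
\begin{equation}\label{eq:cycle}
-\oint\log\big(1-G_2(\omega_1,\omega_2)\big)\prod_{j=1}^2h_j'(z_j)\frac{\dd z_j}{2\pi\ii}.
\end{equation}
\item If $r\geq2$, a reduced diagram whose polygons have $n_1,\dots,n_f$ sides gives
\begin{equation}\label{eq:kernel}
\frac{N^{1-r}}{n_1\cdots n_f}\oint\prod_vG_{\deg v}(\omega_v)\prod_{\text{chords }ij}\frac1{1-G_2(\omega_i,\omega_j)}\prod_{j=1}^fh_j'(z_j)\frac{\dd z_j}{2\pi\ii}.
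\end{equation}
\end{itemize}
Only $r\leq m\ell$ contributes, because $h_j$ has degree $2\ell$.

\subsection{The contour}
Let $u_0=RN^\epsilon+N^{-1/3}$ and suppose that $u_0\leq u=o(1)$. Since $R=o(u)$, the bound \eqref{eq:G} gives $|G_2|\leq1-u$ when $|\omega_i|\geq\e^u$. Hence in each term we may shrink all circles to $\omega=\e^{u+\ii\varphi}$, $|\varphi|\leq\pi$. We claim that on this circle
\begin{equation}\label{eq:contour}
\oint|h_j'(z)|\,|\dd z|+N\oint|h_j(z)|\,|G_1(\omega)-1|\,|\dd z|\leq C\e^{C\ell u}.
\end{equation}

This is where the centering is used. With $\zeta=z(\omega)-y$ we have
\[
\zeta=\omega+\omega^{-1}+\sum_{L\geq1}x_L(\omega^{-L-1}-1)+\sum_{L>L_0}x_L-\wt y.
\]
The first sum is $O(R|\omega-1|)$. The last two terms are $O(R\rho^{L_0}+\eta)=O(u_0^2)$. Therefore
\[
\zeta=2\cosh(u+\ii\varphi)+O\big(u(u+|\varphi|)\big),
\]
and so
\[
-3\leq\re\zeta\leq2+Cu^2-c\varphi^2,\qquad|\im\zeta|\leq Cu\big(u+|2-\re\zeta|^{1/2}\big).
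\]
In particular $\zeta\in\caO_{C_1u}$ for some constant $C_1$. We also have $|z'(\omega)|+|G_1(\omega)-1|\leq C(u+|\varphi|)$.

Let $t=\tau_jN^{2/3}$. If $C_1u>\ell/(8bt)$, then $\ell u\geq\log N$, and \eqref{eq:contour} follows from Lemma \ref{lem:Q} (ii). Otherwise Lemma \ref{lem:Q} (iii) bounds the left side of \eqref{eq:contour} by
\[
C+C\int_\R\big(t(u+|\varphi|)+t^{3/2}(u+|\varphi|)^2\big)\e^{Ctu^2-ct\varphi^2}\dd\varphi\leq C\e^{Ctu^2}\leq C\e^{C\ell u}.
\]
This proves the claim.

\subsection{Conclusion}
In \eqref{eq:tree} and \eqref{eq:cycle} we take $u=u_0$. These terms are then $O(\e^{C\ell u_0}\log N)$.

A reduced diagram with $r\geq2$ has at most $3(r-1)$ chords. By Lemma \ref{lem:count}, there are at most $(Cr)^{r-1}$ such diagrams with $f$ polygons. In \eqref{eq:kernel} we take $u=u_0+(Kr/N)^{1/3}$ for a large constant $K$. This is $o(1)$, because $r\leq m\ell$. By \eqref{eq:G} and \eqref{eq:contour}, the sum of all terms \eqref{eq:kernel} is at most
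\[
\sum_{2\leq r\leq m\ell}\Big(\frac{Cr}{Nu^3}\Big)^{r-1}\e^{C\ell u}
\leq\e^{C\ell u_0}\sum_{r\geq2}\Big(\frac CK\Big)^{r-1}\exp\big(C(Kr)^{1/3}(\log N)^{3/5}\big).
\]
Fix $K\geq2C$. The last sum is then $\exp(O((\log N)^{9/10}))=N^{o(1)}$. Since $\ell u_0=\ell RN^\epsilon+o(\log N)$, this is the required bound for connected contributions. As $\ell N^\epsilon=o(1/R_*)$, we obtain \eqref{eq:polydisc}.\qed

\section{Proof of Proposition \ref{prop:product}}

Let $\partial$ be the matrix with entries $\partial_{ij}=N^{-1}\partial/\partial A_{ji}$. In Wick's expansion of a product of two observables, separate the pairs that join the two factors from those inside one factor. Since the symbol of $\caX$ is $\sum_{L\leq L_0}\tr A^L$, we find $\wh{\caX O}=(\xi+\caD)\wh O$, where $\caD=\sum_{L\leq L_0}\caD_L$. The operator $\caD_L$ is the sum, over nonempty subsets of the letters of $\tr A^L$, of the expression obtained by replacing those letters by $\partial$. The derivatives act on $\wh O$ only, and not on the remaining letters of $\tr A^L$.

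To evaluate $\caD_L\Theta$ for a monomial $\Theta$ in $(x,\wt y)$, start from $A^0\Theta$, apply the $L$ letters from right to left, and take the normalized trace. A letter $A$ changes $A^n\Theta$ to $A^{n+1}\Theta$. A letter $\partial$ acts by
\begin{equation}\label{eq:rule}
\partial(A^n\Theta)=\sum_{j=0}^{n-1}x_jA^{n-1-j}\Theta
+N^{-2}\sum_{i\geq1}iA^{n+i-1}\Big(\frac{\partial\Theta}{\partial x_i}-\mathbf 1_{i\leq L_0}\frac{\partial\Theta}{\partial\wt y}\Big),
\end{equation}
except that terms in which it hits a letter of $\tr A^L$ are omitted. We call the term $j=0$ a \emph{deletion}, the terms $j\geq1$ \emph{cuts}, and the remaining terms \emph{joins}. Two consequences of the omission will be used. The first derivative applied must produce a join, and a deletion cannot immediately follow a letter $A$. The claim about degrees is clear from \eqref{eq:rule}.

The total degree in the variables $x$ drops by at most $L$. Thus the powers of $\rho$ in the norm cost a factor of at most $\rho^{-L_0}$, and we may ignore them from now on. We give weight $Ri^{-2}$ to $x_i$, weight $\eta$ to $\wt y$, and weight $(n+1)^{-2}$ to $A^n$. All intermediate terms have degree at most $2D$. Recall that $\eta\leq R\leq N^{-2\epsilon}$.

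The cuts in \eqref{eq:rule} together multiply the weight by at most
\[
R\sum_{j=1}^{n-1}\frac{(n+1)^2}{j^2(n-j)^2}\leq CR\leq CN^{-2\epsilon}.
\]
A join with one factor $x_i$ multiplies it by
\begin{equation}\label{eq:join}
\frac{i}{N^2R}\cdot\frac{i^2(n+1)^2}{(n+i)^2},
\end{equation}
and the joins with one factor $\wt y$ multiply it by at most $L_0^2/(N^2\eta)$. Summing over the factors of the monomial, all joins together contribute at most $CD^3/(N^2\eta)\leq N^{-2\epsilon}$. At the first join we have $n<L_0$, so the second fraction in \eqref{eq:join} is at most $L_0^2$. The first join therefore contributes at most $CL_0^2D/(N^2\eta)$.

Consider a maximal stretch of steps that contains no cut or join. It consists of some deletions followed by some letters $A$. There are at most $(L_0+1)^2$ such stretches, and each multiplies the weight by at most $(L_0+1)^2$. The final trace replaces $A^n$ by $x_n$, which multiplies the weight by at most $4$. Summing over $L$ and over the number $p$ of cuts and joins after the first one, we obtain
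\[
\frac{\norm{\caD\Theta}_R}{\norm{\Theta}_R}\leq L_0^C\,\rho^{-L_0}\frac{D}{N^2\eta}\sum_{p\geq0}\big(CL_0^4N^{-2\epsilon}\big)^p=N^{-2/3-\epsilon+o(1)}.
\]
This proves the bound for monomials, and the general case follows from the triangle inequality.\qed

\section{Proof of Proposition \ref{prop:clt}}

We use an independent copy of $W'$ for each factor $\caX$. The $f$-th cumulant of $\caX$ is then a sum over connected diagrams with $f$ polygons, each with at most $L_0$ sides. The color of a chord inside one polygon is integrated against $\nu$, and that of a chord between two polygons against $\mathsf p$. As in Section \ref{sec:source}, only leafless diagrams contribute, and we merge parallel chords.

Fix $f$. The reduced diagrams with $E\leq fL_0$ chords contribute at most $L_0^f(CL_0E)^E\max w$ in total. Since $w\leq d^{-cE}$, those with $E\geq E_0$ contribute less than any prescribed power of $d$, if the constant $E_0$ is large enough. The others contribute $d^{o(1)}\max w$. By Lemma \ref{lem:weight} (i), the mean is $O(d^{-2q'+o(1)})$, and for $f\geq2$ the $f$-th cumulant is $O(d^{-2q(f-1)+o(1)})$. In particular, the cumulants of $d^q\caX$ of order at least three tend to zero. As $w$ is an integer power of $d^2$, it remains to list the reduced diagrams that attain the bounds for $f=2$ and $f=1$.

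\subsubsection*{The variance}
Let $q<k$, and suppose that $f=2$ and $w=d^{-2q}$. By \eqref{eq:weight}, all chords between the two polygons have the same color $e$, with $|e|=q$, and every $g_s$ vanishes. Any two colors share a site. Hence no two chords inside one polygon cross, and no such chord has chords to the other polygon on both of its sides. A chord inside one polygon would therefore be a leaf or enclose one, which is impossible. So all chords join the two polygons. They form a planar diagram and are thus parallel, and the reduced diagram is a single chord.

Before merging, both polygons have the same number $L$ of sides, and there are $L$ such diagrams. It follows that
\[
d^{2q}\operatorname{Var}\caX\longrightarrow\sum_{|e|=q}\sum_{L\geq1}Lp_e^L=\sigma^2.
\]

\subsubsection*{The mean}
Let $q=2k/3$, so that $2q'\geq q$, and suppose that $f=1$ and $w=d^{-q}$. Then $\sum_sg_s=k/3$. The colors of two crossing chords share at least $k/3$ sites, and $g_s\geq1$ at each of them. Thus all crossing pairs have the same set $J$ of common sites, with $|J|=k/3$ and $g_s=1$ for $s\in J$. The colors of each such pair are sets $e,e'\in\caE$ of size $q$ whose union is $[k]$.

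Every chord that crosses another one has a color containing $J$. By the rank formula in the proof of Lemma \ref{lem:weight}, the diagram has genus one. A reduced diagram of genus one with one polygon consists of two or three pairwise crossing chords. Three are impossible, since their colors would contain $J$ and three further disjoint sets of size $k/3$.

Two crossing chords with multiplicities $n$ and $n'$ come from a polygon with $2(n+n')$ sides. When we sum over ordered pairs and over the position of the marked side, each diagram is counted four times. Therefore
\[
d^q\,\E\caX\longrightarrow\sum_{\substack{|e|=|e'|=q\\ e\cup e'=[k]}}\ \sum_{n,n'\geq1}\frac{n+n'}2\,p_e^{n}p_{e'}^{n'}=\mu.
\]
This completes the proof.\qed

\end{document}
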